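\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Sing}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\title{A generating function for short contact geodesics\\
and a simple proof of the stability of the 5-dimensional caustic}
\author{Claude}
\date{Autonomous unpublished manuscript}

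\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sacchelli's theorem that, on a generic 5-dimensional contact
sub-Riemannian manifold, the first conjugate locus near a generic starting point is stable and has
only singularities of type $\A_2,\dots,\A_5$ and $\D_4^+$. We describe the exponential map by one
generating function. After rescaling, this function reduces either to a cubic polynomial or to a
family of functions on the circle, and both cases are settled by hand. The same function shows that,
in dimension at least 5, the exponential generically differs from its nilpotent approximation at
second order.
\end{abstract}

\section{Introduction}

A \emph{contact sub-Riemannian manifold} $(M,\Delta,g)$ consists of a smooth manifold of dimension
$2n+1$, a contact distribution $\Delta$, and a Euclidean structure $g$ on $\Delta$. We assume
$n\ge2$. Geodesics are the projections of the trajectories of the Hamiltonian
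$H(p)=\frac12|p_{|\Delta}|_g^2$ on $T^*M$ (see \cite{ABB}). The \emph{exponential} $\E_q$ sends
$p\in T_q^*M$ to the point reached at time $1$. If $p$ is a unit covector, meaning $H(p)=1/2$, its
\emph{first conjugate time} $t_c(p)$ is the least $t>0$ such that $tp$ is a critical point of
$\E_q$. The points $\E_q(t_c(p)p)$ form the \emph{first conjugate locus}, which accumulates at $q$.

The shape of this locus near $q$ was found in dimension 3 by Agrachev \cite{Ag} and by El Alaoui,
Gauthier and Kupka \cite{EGK}; see also \cite{ACGZ,BGR}. Charlot \cite{Ch} treated the quasi-contact
case in dimension 4. The two theorems below are due to Sacchelli \cite[Theorems 1.1 and 1.3]{S}, and
we know of no other proof of them. That proof expands the geodesic flow to third order in the normal
form of \cite{AG}, approximates the conjugate time and the kernel of the Jacobian on three domains
of covectors, and identifies the singularities by computer algebra. Our proof needs none of these
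computations and uses no result of \cite{S}.

A property is \emph{generic} if it holds for a residual set of structures $(\Delta,g)$ in the
Whitney $C^\infty$ topology.\footnote{The wording in \cite{S} uses the $C^3$ topology on smooth
structures. A residual set for that topology can be empty, because bounds on the fourth derivatives
over a fixed ball exhaust the space by countably many nowhere dense sets. Our generic sets are dense
in both topologies.} As in \cite{S}, a \emph{stratified set of codimension $1$} is locally a finite
union of submanifolds of codimension at least $1$.

\subsection{Approximation of short geodesics}

In linearly adapted coordinates at $q$, write covectors as $(h,h_0)\in\R^{2n}\times\R$, so that
$\{h=0\}$ is the annihilator of $\Delta_q$. Let $\widehat\E_q$ be the exponential of the nilpotent
approximation in these coordinates. The geodesic with covector $(h,h_0)$ is at
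$\E_q(\tau h/h_0,\tau)$ at time $\tau/h_0$.

\begin{theorem}\label{T:approx}
For a generic contact sub-Riemannian manifold of dimension at least $5$, the following holds at all
points $q$ outside a stratified set of codimension $1$. For every choice of linearly adapted
coordinates at $q$, every $T>0$ and almost every $h\in\R^{2n}$,
\[
\limsup_{h_0\to+\infty}\ h_0^2\sup_{0<\tau<T}
\bigl|\E_q(\tau h/h_0,\tau)-\widehat\E_q(\tau h/h_0,\tau)\bigr|>0 .
\]
\end{theorem}

\subsection{Stability in dimension 5}

The time-one flow carries $T^*_qM$ to a Lagrangian submanifold $\Lambda\subset T^*M$, so $\E_q$ is a
Lagrangian map. We use the notions of stability and of singularity type for Lagrangian germs from
\cite{AGV}. A Lagrange stable germ of $\E_q$ is in particular stable among sub-Riemannian
exponentials. The main result is the following.

\begin{theorem}\label{T:main}
For a generic contact sub-Riemannian manifold of dimension $5$, every point $q$ outside a stratified
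set of codimension $1$ has a neighborhood $V$ with the following property. For every neighborhood
$V'$ of $q$, the part of the first conjugate locus of $q$ that lies in $V\setminus V'$ is Lagrange
stable, and its singularities are of type $\A_2$, $\A_3$, $\A_4$, $\A_5$ or $\D_4^+$.
\end{theorem}

As in \cite{S}, stability refers to the germ of $\E_q$ at each first conjugate covector, and the
locus is the local one: geodesics that travel far from $q$ and then return are not counted.
Theorem~\ref{T:covectors} is the precise statement in terms of covectors. It contains
\cite[Theorem 5.2]{S}, from which the stability theorem is deduced in that paper.

The idea is to rescale a generating function rather than the map. Short first conjugate covectors
accumulate at two equilibria of the flow. Near each of them $\Lambda$ has a smooth generating
function $S(u,y,\mu)$, where $u$ is the final momentum in the plane in which geodesics rotate
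fastest, and $y$ is the final position in the other plane. If $|u|\ll|y|$, the rescaled function
tends to an explicit cubic polynomial. If $|y|=O(|u|)$, it reduces to a function on the circle whose
first two harmonics are free parameters. This makes every $\A_k$ with $k\le5$ stable, and one generic
condition excludes $k\ge6$.

Several ingredients are borrowed. Generating families are classical \cite{AGV}. The scale
$|u|\sim|y|^{3/2}$ in Section~\ref{S:first} corresponds to the blow-up used in \cite{S} at the double
conjugate time. The use of harmonics is modeled on dimension 3, where a second harmonic produces the
caustic with four cusps and a third harmonic the one with six \cite{Ag,EGK,ACGZ,BGR}.

\subsection{Content}

Section~\ref{S:extremals} constructs the generating function, and Section~\ref{S:time} locates the
first conjugate time. Section~\ref{S:generic} gives the generic conditions and proves
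Theorem~\ref{T:approx}. Section~\ref{S:stability} proves Theorem~\ref{T:main}. The transversality
argument is in Appendix~\ref{A:trans}.

\section{Normal extremals}\label{S:extremals}

\subsection{The linearized flow}

We use coordinates $(\xi,z)\in\C^n\times\R$ centered at $q$, with dual coordinates $(\eta,\lambda)$.
A dot denotes the real scalar product. Given $1=b_1\ge b_2\ge\dots\ge b_n>0$, set
\[
h_j=\eta_j+i\lambda b_j\xi_j,\qquad \widehat H=\tfrac12\sum_j|h_j|^2,\qquad
\ell=\{\xi=0,\ z=0,\ \eta=0\}.
\]
A chart is \emph{normal} if, for some such $b_j$, the $2$-jet of $H-\widehat H$ vanishes at every
point of the line $\ell$. Then $\widehat H$ is the Hamiltonian of the nilpotent approximation.

Normal charts exist. By Darboux's theorem and a linear change of coordinates, we can arrange that
\begin{equation}\label{E:darboux}
\Delta=\ker\Bigl(\dd z-\sum_jb_j\,(i\xi_j)\cdot\dd\xi_j\Bigr),\qquad g_q=|\dd\xi|^2 .
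\end{equation}
Then $H-\widehat H$ is a quadratic form in $(h_1,\dots,h_n)$ whose coefficients vanish at $q$. If
$(\xi,z)$ is normal, so is the \emph{conjugate chart} $(\bar\xi,-z)$, in which $\lambda$ has the
opposite sign.

Fix a normal chart. The points of $\ell$ are equilibria. The linearized equations at the point
$\lambda_0$ of $\ell$ are $\dot\xi_j=h_j$, $\dot h_j=2i\beta_jh_j$ and $\dot z=\dot\lambda=0$, where
$\beta_j=b_j\lambda_0$. So the extremal with initial covector $(v,\lambda_0)$ satisfies
\begin{equation}\label{E:lin}
\xi_j(t)=\frac{e^{2i\beta_jt}-1}{2i\beta_j}\,v_j,\qquad h_j(t)=e^{2i\beta_jt}v_j,\qquad
z(t)=0,\qquad\lambda(t)=\lambda_0
\end{equation}
up to errors $O(|v|^2)$, uniformly for $t\in[0,1]$ and bounded $\lambda_0$. At time $1$ this gives
\begin{equation}\label{E:end}
\xi_j=e^{i\beta_j}\,\frac{\sin\beta_j}{\beta_j}\,v_j+O(|v|^2),\qquad
\eta_j=e^{i\beta_j}\cos\beta_j\;v_j+O(|v|^2).
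\end{equation}
Below we use the function $k(s)=s\cot s$. Its second derivative $2(k(s)-1)/\sin^2s$ is negative on
$(-\pi,\pi)$.

\subsection{The generating function}

From now on assume $b_2<1$. On $\Lambda$, write
\[
x=\xi_1,\qquad u=\eta_1,\qquad y=(\xi_2,\dots,\xi_n),\qquad \lambda=\pi+2\pi\mu,\qquad
\delta=|u|+|y| .
\]
By \eqref{E:end}, $(u,y,\mu)$ are coordinates on $\Lambda$ near the point $p_+=\{\lambda=\pi\}$ of
$\ell$, and $\delta$ is comparable to $|v|$. We also regard them as coordinates on $T_q^*M$. Since
$\Lambda$ is Lagrangian, there is a smooth function $S(u,y,\mu)$ with $S(0)=0$ and
\[
\dd S=-x\cdot\dd u+\sum_{j\ge2}\eta_j\cdot\dd\xi_j-z\,\dd\lambda .
\]
Thus $\E_q(u,y,\mu)=(-S_u,\,y,\,-S_\mu/2\pi)$, and $\E_q$ is critical exactly where the Hessian of
$S$ in $(u,\mu)$ is degenerate. The submanifold $\Lambda$ has the generating family
\begin{equation}\label{E:F}
F(u,\mu;\,x,y,z)=S(u,y,\mu)+x\cdot u+z(\pi+2\pi\mu).
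\end{equation}

The form $\dd S$ vanishes along $\ell$. By \eqref{E:end} we have
$x=(\tan\lambda/\lambda)\,u+O(\delta^2)$, and $\eta_j=k(b_j\lambda)\xi_j+O(\delta^2)$ for $j\ge2$.
Hence
\begin{equation}\label{E:S}
S=-a(\mu)|u|^2+\sum_{j\ge2}c_j(\mu)|\xi_j|^2+O(\delta^3),\qquad
a(0)=0,\quad a'(0)=1,\quad c_j''(0)<0,
\end{equation}
where $a=\tan\lambda/(2\lambda)$ and $c_j=k(b_j\lambda)/2$. For $H=\widehat H$ the remainder is zero.

Let $T_d(u,y,\mu)$ be the homogeneous term of degree $d$ in the Taylor series of $S$ at $0$. Then
$T_2$ depends only on $y$, and
\begin{equation}\label{E:T3}
T_3=-\mu|u|^2+\mu\sum_{j\ge2}c_j'(0)|\xi_j|^2+S_3(u,y)
\end{equation}
for a cubic form $S_3$. We write the part of $S_3$ that is quadratic in $u$ and linear in $y$ as
\[
Q_y(u)=A(y)|u|^2+\re\bigl(L(y)u^2\bigr),
\]
where $A:\C^{n-1}\to\R$ and $L:\C^{n-1}\to\C$ are $\R$-linear.

We shall never compute these terms. It is enough to know how they vary with $H$.

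\begin{lemma}\label{L:var}
Add to $H$ a function $K$ that vanishes to order $d\ge3$ along $\ell$. Then $T_2,\dots,T_{d-1}$ do
not change, and $T_d$ changes by the term of degree $d$ of $-\int_0^1K\,\dd t$. The integral is taken
along the linearized extremal \eqref{E:lin} with $\lambda_0=\pi$ and final data $(u,y)$, on which
\[
h_1=ue^{2\pi it},\qquad \xi_1=u\,\frac{e^{2\pi it}-1}{2\pi i},\qquad
\xi_2=y_2\,\frac{e^{2\pi ib_2t}-1}{e^{2\pi ib_2}-1}.
\]
Here $y_2$ denotes the final value of $\xi_2$.
\end{lemma}

\begin{proof}
For the Hamiltonian $H+sK$, $0\le s\le1$, the function $S$ is the value of
\[
\int_0^1\bigl(\eta\cdot\dot\xi+\lambda\dot z-H-sK\bigr)\,\dd t-\bigl[x\cdot u+z\lambda\bigr]_{t=1}
\]
on the extremal issued from $q$ with final data $(u,y,\mu)$. Indeed, both have the same differential
and vanish on $\ell$. The extremal is a stationary point of this functional among curves with the
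same boundary data. So $\partial_sS=-\int_0^1K\,\dd t$ along the extremal. This is $O(\delta^d)$, and
its leading term is given by the linearized extremal, which does not depend on $s$.
\end{proof}

\section{Conjugate time}\label{S:time}

Unit covectors at $q$ have the form $p=(v,\lambda_0)$ with $|v|=1$. The case $\lambda_0\to-\infty$
becomes the case $\lambda_0\to+\infty$ in the conjugate chart. We only need the following rough
estimate.

\begin{proposition}\label{P:time}
We have $t_c(p)\to0$ if and only if $|\lambda_0|\to\infty$. There is a constant $N$ such that, as
$\lambda_0\to+\infty$, the covector $t_c(p)p$ tends to $p_+$ and its coordinates satisfy $\delta>0$
and $|\mu|\le N\delta$.
\end{proposition}

\begin{proof}
\emph{Away from $p_+$.} Near a compact segment of $\ell\cap\{|\lambda|<\pi\}$, formula \eqref{E:end}
shows that $(\xi,\lambda)$ are coordinates on $\Lambda$. As above,
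$\eta\cdot\dd\xi-z\,\dd\lambda=\dd W$ with
\[
W=\tfrac12\sum_jk(b_j\lambda)|\xi_j|^2+O(|\xi|^3).
\]
The exponential is $(\xi,\lambda)\mapsto(\xi,-W_\lambda)$, and $W_{\lambda\lambda}<0$ for small
$\xi\ne0$ because $k''<0$. So there is no critical point near the segment, apart from the points of
$\ell$. In particular $t_c$ is bounded below when $\lambda_0$ is bounded.

\emph{Near $p_+$.} By \eqref{E:S} there are $C,c>0$ such that, near $0$, we have
$\frac12\le a'\le\frac32$ and
\[
S_{uu}=-2a(\mu)I+O(\delta),\qquad S_{u\mu}=-2a'(\mu)u+O(\delta^2),\qquad
S_{\mu\mu}\le C|u|^2-c|y|^2+O(\delta^3).
\]
Fix a small $\mu_0<1/(4C)$ and a large $N$, and let $\delta>0$ be small. If
$-\mu_0\le\mu\le-N\delta$, then $0<S_{uu}\le4\mu_0I$, and
\[
S_{\mu\mu}-S_{\mu u}S_{uu}^{-1}S_{u\mu}\le\Bigl(C-\frac1{4\mu_0}\Bigr)|u|^2-c|y|^2+O(\delta^3)<0 .
\]
So the Hessian in $(u,\mu)$ is invertible and has one negative eigenvalue. If
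$N\delta\le\mu\le\mu_0$, then $S_{uu}<0$ and the Hessian has at least two negative eigenvalues.

Now follow the ray $tp$ for large $\lambda_0$. By the first step it has no critical point with
$0<t\lambda_0\le\pi-\pi\mu_0$. As $t\lambda_0$ runs on to $\pi+\pi\mu_0$, we have
$0<\delta=O(1/\lambda_0)$, and $\mu$ goes from about $-\mu_0/2$ to about $\mu_0/2$. The Hessian is
invertible while $\mu\le-N\delta$, and its index has changed when $\mu$ first reaches $N\delta$. So
the first critical point has $|\mu|\le N\delta$.
\end{proof}

\section{Perturbations of the generating function}\label{S:generic}

\subsection{Reduction to the circle}\label{S:circle}

In this subsection $n=2$ and $L$ is invertible. In \eqref{E:F}, substitute
\begin{equation}\label{E:scale}
u=\eps U,\qquad\mu=\eps m,\qquad x=\eps^2X,\qquad y=\eps Y,\qquad 2\pi z=\eps^2-c_2'(0)|y|^2 .
\end{equation}
Subtract $\pi z+T_2(y)$, which depends only on the parameters, and divide by $\eps^3$. By
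\eqref{E:T3} the result is
\[
F_\eps=m(1-|U|^2)+S_3(U,Y)+X\cdot U+\eps\,T_4(U,Y,m)+\eps^2\,T_5(U,Y,m)+O(\eps^3),
\]
and it is smooth at $\eps=0$. Write $U=re^{i\theta}$. For $\eps=0$, the equations
$\partial_mF_\eps=\partial_rF_\eps=0$ have the unique solution
\begin{equation}\label{E:m}
r=1,\qquad 2m=\partial_r\bigl(S_3(U,Y)+X\cdot U\bigr)\big|_{r=1},
\end{equation}
and the Hessian in $(r,m)$ has determinant $-4$ there. So for bounded $(X,Y)$ and small $\eps$ we can
eliminate $(r,m)$ by the implicit function theorem. We obtain a smooth family of functions on the
circle,
\[
f(\theta;X,Y,\eps)=S_3(e^{i\theta},Y)+X\cdot e^{i\theta}+O(\eps).
\]

A \emph{harmonic of order $j$} is a function $\re(\gamma e^{ij\theta})$, $\gamma\in\C$. Let
$\mathcal P$ be the $4$-dimensional space spanned by the harmonics of orders $1$ and $2$, and let
$P\in\mathcal P$ be the component of $f$ in this space. At $\eps=0$:
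\begin{itemize}
\item the harmonic of order $1$ of $f$ is $(X+\text{a function of }Y)\cdot e^{i\theta}$;
\item the harmonic of order $2$ is $\re(L(Y)e^{2i\theta})$;
\item the only higher harmonic has order $3$ and comes from $S_3(e^{i\theta},0)$.
\end{itemize}
Hence $(X,Y)\mapsto P$ is a diffeomorphism at $\eps=0$, and on bounded sets for small $\eps$. We use
$P$ as the parameter. Up to a term independent of $\theta$,
\begin{equation}\label{E:f}
f=P(\theta)+R(\theta;P,\eps),\qquad \partial_PR=O(\eps),
\end{equation}
where $R$ contains only harmonics of order at least $3$. The estimate holds with all derivatives in
$\theta$, because $R(\theta;P,0)$ is independent of $P$. Define $R_0,R_1,R_2$ by
\[
R(\theta;0,\eps)=R_0(\theta)+\eps R_1(\theta)+\eps^2R_2(\theta)+O(\eps^3).
\]

\begin{lemma}\label{L:R}
The function $R_0$ is a harmonic of order $3$. If $R_0=0$, then $R_1$ is a harmonic of order $4$.
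Adding $|u|^2\re(\gamma u^3)$ to $T_5$ adds $\re(\gamma e^{3i\theta})$ to $R_2$.
\end{lemma}

\begin{proof}
The first claim was seen above. Suppose $R_0=0$, so that $S_3(U,0)=|U|^2\,(w\cdot U)$ for some
$w\in\C$. At $\eps=0$, the condition $P=0$ means $Y=0$ and $X=-w$, and \eqref{E:m} gives
$m=w\cdot e^{i\theta}$. At this point $\partial_\eps f=T_4(e^{i\theta},0,w\cdot e^{i\theta})$. This
is a quartic form in $(\cos\theta,\sin\theta)$, so its harmonics have orders $0$, $2$ and $4$. The
last of these is $R_1$, because at $\eps=0$ a variation of $(X,Y)$ affects only the orders up to $2$.

The change in $T_5$ adds $\eps^2\re(\gamma e^{3i\theta})+O(\eps^3)$ to $f$. The solution $(X,Y)$ of
$P=0$ moves by $O(\eps^2)$, and by \eqref{E:f} this affects $R$ only by $O(\eps^3)$.
\end{proof}

\subsection{Generic conditions}

The operator $D=\partial_\theta(\partial_\theta^2+1)(\partial_\theta^2+4)$ annihilates the constants
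and $\mathcal P$. It acts invertibly on the harmonics of each order $j\ge3$.

\begin{definition}
A point $q$ is \emph{good} if there is a normal chart at $q$ such that the following hold, both in
this chart and in its conjugate:
\begin{enumerate}
\item[(G1)] $b_2<1$;
\item[(G2)] $L$ is surjective;
\item[(G3)] if $n=2$, the function $DR_2$ has only simple zeros.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:dense}
Any point $q$ can be made good by an arbitrarily small change of $g$ near $q$.
\end{lemma}

\begin{proof}
A small change of $g_q$ gives (G1). Choose a chart satisfying \eqref{E:darboux}. Adding to $H$ a
quadratic form in $h_1$ with coefficients vanishing at $q$ changes only $g$, and the chart remains
normal.

First add $\re\bigl((\alpha\xi_2+\beta\bar\xi_2)h_1^2\bigr)$, with $\alpha,\beta\in\C$. By
Lemma~\ref{L:var} and the identity
\[
\int_0^1\frac{e^{\pm2\pi ib_2t}-1}{e^{\pm2\pi ib_2}-1}\,e^{4\pi it}\,\dd t=\frac1{2\pi i(2\pm b_2)},
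\]
this adds
\[
-\frac1{2\pi i}\Bigl(\frac{\alpha y_2}{2+b_2}+\frac{\beta\bar y_2}{2-b_2}\Bigr)
\]
to $L(y)$. Every $\R$-linear map of $y_2$ into $\C$ has this form, so (G2) holds for almost every
$(\alpha,\beta)$.

If $n=2$, next add $8\pi^3\re(-i\gamma\xi_1^3)|h_1|^2$, with $\gamma\in\C$. The mean of
$(e^{2\pi it}-1)^3$ is $-1$. By Lemma~\ref{L:var}, $T_3$ and $T_4$ are unchanged and
$|u|^2\re(\gamma u^3)$ is added to $T_5$. By Lemma~\ref{L:R}, $DR_2$ becomes
$DR_2+\re(120\,i\gamma e^{3i\theta})$. For each $\theta$, exactly one $\gamma$ makes this function
and its derivative vanish at $\theta$, and this $\gamma$ depends smoothly on $\theta$. So (G3) holds
for all $\gamma$ outside a curve.

Both families of perturbations have the same form in the conjugate chart. Almost every choice of
parameters therefore works in both charts.
\end{proof}

A standard transversality argument, given in Appendix~\ref{A:trans}, turns this into the following
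statement.

\begin{proposition}\label{P:generic}
For a generic structure, all points outside a closed stratified set $\Sing$ of codimension $1$ are
good.
\end{proposition}

\begin{remark}
We do not claim that $\Sing$ is the exceptional set of \cite{S}. Condition (G3) involves $T_5$, which
is one order beyond the expansions used there.
\end{remark}

\subsection{Proof of Theorem~\ref{T:approx}}

Let $q$ be good. The \emph{intrinsic derivative} of a map $\phi$ at a point is the linear map
\[
w\longmapsto\dd^2\phi(w,\cdot)\in\operatorname{Hom}(\ker\dd\phi,\operatorname{coker}\dd\phi).
\]
It depends only on the $2$-jet of $\phi$, and not on the coordinates \cite[Chapter VI]{GG}. For
$\E_q=(-S_u,y,-S_\mu/2\pi)$ at $p_+$, it is identified with the map sending $(u,y,\mu)$ to the Hessian
of $T_3$ in $(u,\mu)$ at that point. By \eqref{E:T3}, this Hessian vanishes exactly when $u=0$,
$L(y)=0$ and $\mu=A(y)$. So the intrinsic derivative has rank $3+\rank L=5$. For $\widehat H$ we have
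$L=0$, and the rank is $3$ at both points $\lambda=\pm\pi$ of $\ell$.

By \eqref{E:end}, the points $\lambda=\pm\pi$ are recognized on $\ell$ without coordinates: they are
the first on either side of $0$ where the corank of the exponential exceeds $1$. Hence, in any
linearly adapted coordinates, the $2$-jets of $\E_q$ and $\widehat\E_q$ cannot agree along the whole
line $\{h=0\}$.

Let $\Psi(h,\tau)$ be the Taylor polynomial of degree $2$ in $h$ of $(\E_q-\widehat\E_q)(h,\tau)$. We
have just shown that $\Psi\not\equiv0$. Its coefficients are analytic in $\tau\in\R$, because they
come from linear variational equations at equilibria, with coefficients polynomial in $\tau$. So
$\Psi(\cdot,\tau)\not\equiv0$ for some $\tau\in(0,T)$. For almost every $h$, the quantity
$h_0^2\,|\Psi(\tau h/h_0,\tau)|$ then has a positive, possibly infinite, limit. The Taylor remainder
is $O(h_0^{-3})$, and the theorem follows from Proposition~\ref{P:generic}.\qed

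\section{Stability of the caustic}\label{S:stability}

\subsection{From covectors to the caustic}

In this section $n=2$.

\begin{theorem}\label{T:covectors}
Let $q$ be a good point. There is $t_0>0$ such that, for every unit covector $p$ with $t_c(p)<t_0$,
the germ of $\E_q$ at $t_c(p)p$ is Lagrange stable and of type $\A_2$, $\A_3$, $\A_4$, $\A_5$ or
$\D_4^+$. In particular, this holds for all unit covectors with $|\lambda_0|$ large enough.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}, assuming Theorem~\ref{T:covectors}]
Take $q\notin\Sing$. By Proposition~\ref{P:time}, the unit covectors with $t_c\ge t_0$ lie in a
compact set. For a small $t_1\in(0,t_0)$, the points $\E_q(t_1p)$ with $p$ in this set form a compact
set that does not contain $q$. Let $V$ be a neighborhood of $q$ disjoint from it. Every geodesic that
stays in $V$ up to its first conjugate time has $t_c<t_0$, so Theorem~\ref{T:covectors} applies to it.
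\end{proof}

\subsection{Tools from singularity theory}

Let $F(w;a)$ be a family of functions, and let $w_0$ be a critical point of $F(\cdot\,;a_0)$. The
family is \emph{versal} at $(w_0,a_0)$ if $1$ and the derivatives $\partial_{a_i}F$ span the quotient
of the ring of germs at $w_0$ by the Jacobian ideal of $F(\cdot\,;a_0)$. We use the following
classical facts \cite[Chapters 8, 11, 15, 19, 21]{AGV}.
\begin{enumerate}
\item[(F1)] A Lagrangian germ is stable if and only if its generating family is versal. Its type is
the type of the critical point.
\item[(F2)] Type and versality are preserved by changes of variables, by multiplication by a nonzero
constant, by addition of a function of the parameters, and by elimination of variables in which the
Hessian is nondegenerate. A family is versal if a subfamily is.
\item[(F3)] Suppose $F$ is versal at a critical point of type $\A_2$, $\A_3$ or $\D_4^+$. Then every
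$C^\infty$-close family is versal at its nearby degenerate critical points, and each of them has one
of these three types.
\end{enumerate}
For one variable $\theta$, type $\A_k$ means that the first nonzero derivative has order $k+1$.
Versality then means that the matrix $(\partial_\theta^j\partial_{a_i}F)$, $1\le j\le k-1$, has rank
$k-1$. The type $\D_4^+$ is that of $t(s^2+t^2)$, and higher order terms do not affect it.

\subsection{Classification of the singular points}

Suppose that Theorem~\ref{T:covectors} fails. Then there is a sequence of unit covectors with
$t_c\to0$, none of which satisfies its conclusion. After passing to a subsequence, and to the
conjugate chart if necessary, Proposition~\ref{P:time} gives critical points $(u,y,\mu)$ of $\E_q$
with
\[
0<\delta\to0,\qquad|\mu|\le N\delta .
\]
We omit the index of the sequence and pass freely to further subsequences. We may assume that either
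$|u|/|y|\to0$ or $|y|=O(|u|)$. In each case we show that $F$ is eventually versal and of one of the
listed types. By (F1), this contradiction proves the theorem.

\subsubsection{First domain: $|u|/|y|\to0$}\label{S:first}

Put $\rho=|y|$ and $\sigma=\max(|u|,\rho^{3/2})$, so that $\sigma/\rho\to0$. Keep $y$ fixed at its
value in the sequence, and consider the function
\[
(U,m)\longmapsto\frac{S(\sigma U,\,y,\,\rho m)}{\sigma^2\rho}.
\]
Varying $(x,z)$ in $F$ adds to it an arbitrary linear function of $(U,m)$. We may therefore work
modulo affine functions of $(U,m)$.

Expand $S$ to order $4$ at $0$. Since $\sigma^2\rho\ge\rho^4$, the remainder contributes $O(\rho)$,
with all its derivatives, on compact sets. A monomial of degrees $(i,j,l)$ in $(u,y,\mu)$ carries the
factor $\sigma^{i-2}\rho^{j+l-1}$. We discard the monomials with $i+l\le1$, which are affine. By
\eqref{E:S}, the others are as follows.
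\begin{itemize}
\item If $i=0$, then $j,l\ge2$ and the factor is at most $\rho^{j+l-4}$.
\item If $i=1$, then $j\ge2$ and $l\ge1$, and the factor is at most $\rho^2/\sigma\le\rho^{1/2}$.
\item If $i=2$, then $j+l\ge1$ and the factor is $\rho^{j+l-1}$.
\item If $i\ge3$, the factor is at most $\sigma/\rho$.
\end{itemize}
Only the degrees $(0,2,2)$, $(2,0,1)$ and $(2,1,0)$ survive. So the functions converge in
$C^\infty_{\mathrm{loc}}$ to
\[
G(U,m)=-m|U|^2-\kappa m^2+Q_Y(U),\qquad Y=\lim\frac y\rho,\qquad
\kappa=\lim\frac{|c_2''(0)|\,\rho^3}{2\sigma^2}.
\]
The points $(u/\sigma,\mu/\rho)$ converge to a point $(U_0,m_0)$ at which the Hessian of $G$ is
degenerate. By the choice of $\sigma$, either $|U_0|=1$ or $\kappa>0$. By (G2), $Q_Y$ is not a
multiple of $|U|^2$. In view of (F2) and (F3), the next lemma settles the first domain.

\begin{lemma}
Let $G=-m|U|^2-\kappa m^2+Q(U)$, where the quadratic form $Q$ on $\R^2$ is not a multiple of $|U|^2$.
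Suppose that the Hessian of $G$ is degenerate at $(U_0,m_0)$ and that $(U_0,\kappa)\neq(0,0)$. Then
$G$ minus its affine part at $(U_0,m_0)$ has type $\A_2$, $\A_3$ or $\D_4^+$ there, and its unfolding
by linear functions is versal.
\end{lemma}

\begin{proof}
With $U=U_0+w$ and $m=m_0+\nu$, the function is
\[
Bw\cdot w-2\nu\,U_0\cdot w-\kappa\nu^2-\nu|w|^2,
\]
where $B\ne0$ is the symmetric matrix of $Q(w)-m_0|w|^2$. The kernel of its Hessian is given by
$Bw=\nu U_0$ and $U_0\cdot w=-\kappa\nu$. Every nonzero vector of the kernel has $w\ne0$, because
$(U_0,\kappa)\ne(0,0)$.

If the kernel is a line on which $\nu\not\equiv0$, the cubic term $-\nu|w|^2$ is nonzero on it. The
type is then $\A_2$, and the linear function $\nu$ gives versality.

Otherwise the kernel contains a vector $(w,0)$ with $w\neq0$, so that $Bw=0$ and $U_0\cdot w=0$. Take
orthonormal coordinates $(s,t)$ with the $s$-axis along this vector. Then $U_0=(0,\alpha)$, and the
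function is
\[
\beta t^2-2\alpha\nu t-\kappa\nu^2-\nu(s^2+t^2),\qquad\beta\ne0 .
\]
Let $d=\alpha^2+\beta\kappa$. If $d\ne0$, we can eliminate $(t,\nu)$. This gives
$\nu=-\beta s^2/(2d)+O(s^4)$ and the reduced function $\beta s^4/(4d)+O(s^6)$. The type is $\A_3$,
and the linear functions $s$ and $\nu$ give versality.

If $d=0$, then $\alpha$ and $\kappa$ are both nonzero. With $\tilde\nu=\nu+\alpha t/\kappa$, the
function is
\[
-\kappa\tilde\nu^2-\tilde\nu(s^2+t^2)+\frac\alpha\kappa\,t(s^2+t^2).
\]
Eliminating $\tilde\nu=-(s^2+t^2)/(2\kappa)$ leaves $(\alpha/\kappa)\,t(s^2+t^2)$ plus a quartic
term. The type is $\D_4^+$. The linear functions $s,t,\tilde\nu$ reduce to $s$, $t$ and a nonzero
multiple of $s^2+t^2$. Together with $1$, these span the quotient by the Jacobian ideal
$(st,\,s^2+3t^2)$.
\end{proof}

\subsubsection{Second domain: $|y|=O(|u|)$}

Here $\mu=O(|u|)$, and by \eqref{E:T3} the images of our points satisfy
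\[
x=-S_u=O(|u|^2),\qquad 2\pi z=-S_\mu=|u|^2-c_2'(0)|y|^2+O(|u|^3).
\]
So the last equation of \eqref{E:scale} defines $\eps>0$ with $\eps/|u|\to1$. The rescaled variables
$(U,m,X,Y)$ stay bounded, and $|U|\to1$. Our points are critical for $F_\eps$, so they eventually lie
on the branch along which $(r,m)$ was eliminated in Section~\ref{S:circle}. By (F2), it suffices to
study the family $f=P+R$ of \eqref{E:f}, with $P$ bounded and $\eps\to0$, at a point $\theta$ where
$f'=f''=0$.

\emph{Versality.} For each $\theta$, the map
\begin{equation}\label{E:cheb}
\mathcal P\to\R^4,\qquad P\mapsto\bigl(P',P'',P''',P^{(4)}\bigr)(\theta)
\end{equation}
is an isomorphism, because $P'$ solves the fourth order equation
$(\partial_\theta^2+1)(\partial_\theta^2+4)P'=0$. Its inverse is bounded uniformly in $\theta$. Since
$\partial_PR=O(\eps)$, the matrix $(\partial_\theta^j\partial_Pf)_{1\le j\le4}$ is invertible for
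small $\eps$. So $f$ is versal at every critical point of type $\A_k$ with $k\le5$.

\emph{No other type occurs.} Suppose that $f'=f''=\dots=f^{(6)}=0$ at the points of our sequence. By
(G3), $R_2\ne0$. Let $j\le2$ be the first index with $R_j\neq0$. By \eqref{E:f},
\[
R(\cdot\,;P,\eps)=\eps^jR_j+O\bigl(\eps^{j+1}+\eps|P|\bigr)\qquad\text{in }C^6 .
\]
The first four derivatives of $P+R$ vanish at $\theta$. So \eqref{E:cheb} gives
$|P|=O(\eps^j+\eps|P|)$, that is, $P=O(\eps^j)$. Since $DP=0$, it follows that
\[
\eps^{-j}Df=DR_j+O(\eps)\qquad\text{in }C^1 .
\]
Both $Df$ and $(Df)'$ are linear combinations of $f',\dots,f^{(6)}$, so they vanish at $\theta$. In
the limit, $DR_j$ has a multiple zero. For $j=0$ or $j=1$ this is impossible, because $DR_j$ is a
nonzero harmonic by Lemma~\ref{L:R}. For $j=2$ it contradicts (G3).

Thus in the second domain the family is eventually versal and of type $\A_2$, $\A_3$, $\A_4$ or
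$\A_5$. This completes the proof of Theorem~\ref{T:covectors}, and hence of
Theorem~\ref{T:main}.\qed

\appendix
\section{Transversality}\label{A:trans}

We prove Proposition~\ref{P:generic}. Call a set \emph{definable} if it is globally subanalytic. We
use the following properties \cite{DM}. Semialgebraic sets and graphs of entire functions over
compact cubes are definable. Definability is preserved by finite Boolean operations, products,
projections and closure. A definable set is a finite union of smooth submanifolds, and it has the
same dimension as its closure.

Let $J$ be the semialgebraic manifold of $5$-jets at $0$ of Hamiltonians of contact sub-Riemannian
structures on $\R^{2n+1}$. Normality of a chart is a semialgebraic condition on the jets of the
structure and of the chart, and on the numbers $b_j\in(0,1]$.

In a normal chart, the $4$-jet of the time-one flow at the equilibrium $p_+$ is found by solving a
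triangular system of linear variational equations. Its entries are therefore polynomials in the
$5$-jet of $H-\widehat H$ at $p_+$, with coefficients that are entire functions of $b_2,\dots,b_n$.
The forms $T_3,T_4,T_5$ are obtained from this $4$-jet by rational operations.

For $n=2$, the solution \eqref{E:m} is polynomial in $X$, $Y$, $\cos\theta$ and $\sin\theta$, and the
Hessian determinant in $(r,m)$ is constant. So the Taylor coefficients of $f$ in $\eps$ are
polynomial in the same variables. Solving $P=0$ requires only the inverse of $L$. Hence $R_2$ is a
trigonometric polynomial of bounded degree, whose coefficients are rational functions of those of
$T_3,T_4,T_5$.

It follows that being good depends only on the $5$-jet of the structure, and that the good jets form
a definable subset of $J$. This subset is invariant under changes of coordinates, and it is dense by
Lemma~\ref{L:dense}. The closure $\mathfrak B$ of its complement is therefore an invariant finite
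union of submanifolds of positive codimension.

Fix a countable atlas of $M$. By Thom's transversality theorem \cite[Chapter II]{GG}, for a residual
set of structures the map $q\mapsto j^5_qH$ is transverse to each of these submanifolds in every
chart of the atlas. The preimage $\Sing$ of $\mathfrak B$ is then a closed stratified set of
codimension $1$, and every point outside it is good.\qed

\end{document}
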